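\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand\CC{\mathcal{C}}
\newcommand\CL{\mathcal{L}}
\newcommand\CM{\mathcal{M}}
\newcommand\CN{\mathcal{N}}
\newcommand\CZ{\mathcal{Z}}
\newcommand\BM{\mathbf{M}}
\newcommand\BZ{\mathbf{Z}}
\newcommand\Mod{\mathbf{Mod}}
\newcommand\CALGu{\underline{\mathrm{CALG}}}
\newcommand\Cospu{\underline{\mathbf{Cosp}}}
\newcommand\one{\mathbf{1}}
\newcommand\id{\mathrm{id}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\Nat{\mathrm{Nat}}
\newcommand\Irr{\mathrm{Irr}}
\newcommand\Vect{\mathrm{Vect}}
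\newcommand\comp{\overline{\mathrm{C}}}
\newcommand\ih[1]{\langle #1\rangle}

\begin{document}

\begin{center}\LARGE
A short proof of the functoriality of the full center
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 2em

\begin{abstract}
Davydov, Kong and Runkel proved that, under three conditions, the full center of module categories is a lax 2-functor into a bicategory of commutative algebras, and that it is a 2-functor in the case of a fusion category.

We give a short, self-contained proof of both statements, including the construction of the target bicategory. Treating 2-cells as pointed bimodules turns the coherence conditions into identities between algebra homomorphisms, and the functor is obtained from one exchange law. In the fusion case, all invertibility statements reduce to a single retract argument. This argument needs no structure theory of the monoidal center and works in every characteristic.
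\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{full center} of a module category $\CM$ over a monoidal category $\CC$ is a commutative algebra $Z(\CM)$ in the monoidal center $\CZ(\CC)$ \cite{da}. It belongs to a larger family of objects. The category $\CZ(\CC)$ acts on $\CC$-module functors $F:\CM\to\CN$ by $(X\ast F)(M)=X\ast FM$. Write $[F,F']\in\CZ(\CC)$ for the internal hom of this action, and put $Z(F)=[F,F]$. Then $Z(\CM)=Z(\id_\CM)$.

The main result of Davydov, Kong and Runkel \cite[Thm.\,5.15]{dkr}\footnote{Numbers refer to the arXiv version of \cite{dkr}.} is that the assignment
\begin{equation}\label{eq:Z}
\begin{aligned}
\CM &\longmapsto Z(\CM),\\
(F:\CM\to\CN) &\longmapsto \big(Z(\CM)\to Z(F)\leftarrow Z(\CN)\big),\\
(\phi:F\to F') &\longmapsto \big(Z(F)\to [F,F']\leftarrow Z(F')\big)
\end{aligned}
\end{equation}
is a lax 2-functor $\BZ:\BM\to\CALGu(\CZ(\CC))$. The target is a bicategory of commutative algebras and cospans. The source is a sub-bicategory of the 2-category $\Mod(\CC)$ of left $\CC$-modules, on which the internal homs exist and two comparison morphisms are invertible. We give a new proof of this result (Theorem~\ref{thm:main}). We also reprove the two cases \cite[Thms.\,6.6,\,7.10]{dkr} in which $\BZ$ is a non-lax 2-functor:
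\begin{itemize}
\item $\BM$ is a 2-groupoid (Theorem~\ref{thm:groupoid});
\item $\CC$ is a fusion category and $\BM$ consists of the indecomposable semisimple modules (Theorem~\ref{thm:fusion}).
\end{itemize}
The second case needs two provisos which are not spelled out in \cite{dkr}. Zero functors must be excluded, and the modules must be restricted if the ground field is not algebraically closed. Remark~\ref{rem:hyp} shows that the statement is false without them.

\subsection{The case of vector spaces as a model}

For $\CC=\Vect_k$, the object $[F,F']$ is a space of natural transformations. The image of $\phi$ in \eqref{eq:Z} is just the $Z(F')$-$Z(F)$-bimodule $[F,F']$ with the marked element $\phi$. Horizontal composition
\[
n:[F,F']\otimes_{Z(\CM)}[G,G']\longrightarrow[GF,G'F'],\qquad f\otimes g\longmapsto G'f\cdot gF,
\]
is associative, and it respects vertical composition by the exchange law $gF'\cdot Gf=G'f\cdot gF$. For $F=F'$ and $G=G'$ it is therefore an algebra homomorphism. These homomorphisms are the structure maps of $\BZ$.

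The same computations prove the general theorem. One only has to know which braiding is meant when two variables change places. A fixed ordering of the variables by \emph{height} settles this once and for all.

For a fusion category one must also show that $n$ is invertible. We forget the half-braidings and evaluate at simple objects. In $\CC$, the algebra $Z(\CM)$ is the product of the internal endomorphism algebras of the simple objects of $\CM$. This splits $n$ into summands, each involving only one of these algebras. Each summand is a retract of a morphism which is visibly invertible. The same argument handles vertical composition.

\subsection{Relation to earlier work}

The theorems and the definitions are those of \cite{dkr}. There the lax functor is built from an auxiliary bicategory of bimodules and a lax transformation between lax 2-functors. The fusion case is deduced from Ostrik's theorem \cite{ostrik}, the semisimplicity of $\CZ(\CC)$ and of the functor categories, the Morita invariance of $\CZ(\CC)$, and an equivalence between module endofunctors of $\CM$ and $Z(\CM)$-modules. None of these is used here. Beyond the basic definitions, for which see \cite{be,egno}, we rely only on coherence theorems.

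Kong, Yuan and Zheng \cite{kyz} proved a more general fusion formula, in which the tensor category varies and need not be semisimple. Their work builds on the functoriality of the Drinfeld center \cite{kz}, and we do not reprove their extension. Fuchs and Schweigert \cite{fs} expressed $[F,F']$ as an end for finite tensor categories; Lemma~\ref{lem:sum} is the semisimple case of their formula. The exchange law is \cite[Prop.\,3.7]{dkr}, see also \cite[Prop.\,32]{fs}. For rings and ring homomorphisms there is a streamlined account in \cite{go}.

Pointed bimodules are familiar from higher Morita theory \cite{sch}. Transferring coherence from homomorphisms to bimodules is the method of companions \cite{gg,shulman}. Lemma~\ref{lem:retract} is a variant of the computation behind Ostrik's theorem, and for $G=\id$ it is \cite[Prop.\,7.3]{dkr}. The step for which we know no earlier source is the reduction of the invertibility of $n$ to this lemma.

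\medskip
Section~\ref{sec:var} sets up the calculus of variables, and Section~\ref{sec:calg} constructs the target bicategory. The main theorem and the groupoid case are proved in Section~\ref{sec:lax}. Fusion categories are treated in Section~\ref{sec:fusion}.

\section{Variables in a braided category}\label{sec:var}

In this section and the next, $\CZ$ is a braided monoidal category with braiding $c_{X,Y}:X\otimes Y\to Y\otimes X$. We suppress its associators and unit isomorphisms.

\subsection{Terms and heights}

We write $x\in X$ to declare a variable of type $X$. A \emph{term} is built from variables, each used once, by tensoring and by applying morphisms. Morphisms $\one\to X$ serve as constants. A term whose variables have types $X_1,\dots,X_r$, read from left to right, denotes a morphism with source $X_1\otimes\dots\otimes X_r$. Products and module actions are written by juxtaposition.

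To compare terms in which the same variables occur in different orders, we give each variable a real number, its \emph{height}. Variables of equal height never pass each other. If $x\in X$ is higher than $y\in Y$, they are exchanged by $c_{X,Y}$ or by its inverse, according to which comes first. An equation of terms says that the two morphisms agree after this reordering. For example, if $S$ and $T$ are algebras and $s,s'\in S$ are lower than $t,t'\in T$, then $(s\otimes t)(s'\otimes t')=ss'\otimes tt'$ defines the product $(\mu_S\otimes\mu_T)\circ(1\otimes c_{T,S}\otimes1)$.

\begin{lemma}\label{lem:terms}
(i) The reordering morphism does not depend on the sequence of exchanges. Hence equations can be chained, and can be applied inside larger terms.
\\
(ii) Terms may be substituted for the variables of an equation, subject to one condition: if the equation exchanges $x$ with a lower variable $y$, then all variables substituted for $x$ must be higher than all those substituted for $y$.
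\end{lemma}

\begin{proof}
(i) Draw each strand of the braid in the plane given by its height. Strands in one plane do not cross, and strands in different planes cannot meet. So all strands can be straightened at once, and the braid is determined by its endpoints. By the coherence theorem of \cite{js}, isotopic braids give equal morphisms.

(ii) By naturality of $c$ and the hexagon axioms, substitution replaces each crossing of $x$ over $y$ by crossings of the variables substituted for $x$ over those substituted for $y$. Under the stated condition these are the crossings prescribed by the heights.
\end{proof}

All substitutions below satisfy this condition, and we use the lemma without further mention.

\subsection{Relative tensor products}

\begin{ass}\label{ass}
Every pair of parallel morphisms in $\CZ$ with a common right inverse has a coequalizer, and the functors $X\otimes-$ and $-\otimes X$ preserve these coequalizers.
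\end{ass}

This is \cite[Ass.\,4.1]{dkr}. It provides the tensor product $P\otimes_RQ$ of a right and a left module over an algebra $R$. Moreover, a morphism out of $X\otimes(P\otimes_RQ)\otimes Y$ is the same as a morphism $\varphi$ out of $X\otimes P\otimes Q\otimes Y$ which is \emph{balanced}:
\[
\varphi(x,pr,q,y)=\varphi(x,p,rq,y).
\]
By induction, a morphism out of an iterated relative tensor product is given by a term which is balanced once for each relative tensor sign. In particular, equations with a variable in $P\otimes_RQ$ can be tested on $p\otimes q$, and relative tensor products have the usual associativity and unit isomorphisms.

\section{The bicategory of commutative algebras}\label{sec:calg}

In this section we construct $\CALGu(\CZ)$ under Assumption~\ref{ass}. The letters $A,B,C$ denote commutative algebras in $\CZ$.

\subsection{Cospans and pointed bimodules}

\begin{conv}
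Along a chain of algebras $A\to S\leftarrow B\to T\leftarrow C\to\cdots$, heights increase from left to right. All algebras between $A$ and $B$, and all bimodules over them, share one height. We omit the homomorphisms of the chain from the notation, and $a\in A$, $b\in B$ throughout.
\end{conv}

\begin{defn}\label{def:cospan}
(i) A \emph{cospan} from $A$ to $B$ is an algebra $S$ with homomorphisms $A\to S\leftarrow B$ such that $as=sa$ and $bs=sb$ for $s\in S$. A \emph{map of cospans} is an algebra homomorphism compatible with the homomorphisms from $A$ and $B$.
\\
(ii) Let $S,S'$ be cospans from $A$ to $B$. A \emph{2-diagram} $P:S\to S'$ is an $S'$-$S$-bimodule with a \emph{point} $e_P:\one\to P$, such that
\begin{equation}\label{eq:central}
ap=pa,\qquad bp=pb\qquad(p\in P).
\end{equation}
A \emph{2-cell} is a class of 2-diagrams under bimodule isomorphisms preserving the point. We use the same letter for a 2-diagram and its class.
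\end{defn}

The composite of $P:S\to S'$ and $P':S'\to S''$ is $P'\circ P=(P'\otimes_{S'}P,\ e_{P'}\otimes e_P)$. It satisfies \eqref{eq:central}, because
\[
ap'\otimes p=p'a\otimes p=p'\otimes ap=p'\otimes pa,
\]
and likewise for $b$. The identity of $S$ is $(S,1)$. The associativity and unit isomorphisms of relative tensor products preserve points, so cospans from $A$ to $B$ and 2-cells form a category $\Cospu(A,B)$.

\begin{rema}
In \cite[Def.\,4.12]{dkr} a 2-diagram carries, in place of a point, a right module map $f:S\to P$ and a left module map $g:S'\to P$ which agree on $A$ and on $B$. The two descriptions are equivalent. Such a pair is determined by $e=f(1)=g(1)$. Conversely, for any point $e$, the maps $f(s)=es$ and $g(s')=s'e$ agree on $A$ and $B$ by \eqref{eq:central}. Under this translation, the compositions and constraints of this section are those of \cite{dkr}.
\end{rema}

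\subsection{Composition of cospans}

\begin{lemma}\label{lem:horizontal}
Let $P:S\to S'$ and $Q:T\to T'$ be 2-diagrams between cospans from $A$ to $B$ and from $B$ to $C$, respectively. The formula
\begin{equation}\label{eq:product}
(x\otimes y)(x'\otimes y')=xx'\otimes yy'
\end{equation}
makes $S\otimes_BT$ a cospan from $A$ to $C$, and $(P\otimes_BQ,\ e_P\otimes e_Q)$ a 2-diagram from $S\otimes_BT$ to $S'\otimes_BT'$. This defines a functor $\otimes_B:\Cospu(A,B)\times\Cospu(B,C)\to\Cospu(A,C)$.
\end{lemma}

\begin{proof}
We use \eqref{eq:product} for the product of $S\otimes_BT$ and for both actions on $P\otimes_BQ$. In all three cases $b$ commutes with $x'$ and with $y$. Hence
\begin{align*}
(xb)x'\otimes yy'&=xx'b\otimes yy'=xx'\otimes(by)y',\\
x(x'b)\otimes yy'&=xx'\otimes byy'=xx'\otimes y(by'),
\end{align*}
which are the two balancing conditions. The algebra and bimodule axioms hold factor by factor. The algebra $A$ maps to the first factor and $C$ to the second. We have $(a\otimes1)(p\otimes q)=ap\otimes q=pa\otimes q=(p\otimes q)(a\otimes1)$, and likewise for $C$. This proves \eqref{eq:central}, and for $P=S$, $Q=T$ the cospan condition.

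Identities are clearly preserved. For composition, take 2-diagrams $P,Q$ ending at $S,T$ and $P',Q'$ starting there. We claim that reordering induces an isomorphism
\begin{equation}\label{eq:interchange}
(P'\otimes_BQ')\otimes_{S\otimes_BT}(P\otimes_BQ)\cong(P'\otimes_SP)\otimes_B(Q'\otimes_TQ).
\end{equation}
Both sides are quotients of $P'\otimes Q'\otimes P\otimes Q$. For a morphism $\varphi$ out of this object, consider the conditions
\begin{align*}
\varphi(p's,q',p,q)&=\varphi(p',q',sp,q),\tag{S}\\
\varphi(p',q't,p,q)&=\varphi(p',q',p,tq),\tag{T}\\
\varphi(p'b,q',p,q)&=\varphi(p',bq',p,q),\tag{B1}\\
\varphi(p',q',pb,q)&=\varphi(p',q',p,bq),\tag{B2}\\
\varphi(p',q',pb,q)&=\varphi(p',bq',p,q).\tag{B3}
\end{align*}
Being balanced for $s\otimes t=(s\otimes1)(1\otimes t)$ amounts to (S) and (T). So $\varphi$ descends to the left side of \eqref{eq:interchange} iff (S), (T), (B1), (B2) hold. It descends to the right side iff (S), (T), (B3) hold. Now (S) with $s=b$, together with \eqref{eq:central}, shows that the left sides of (B1)--(B3) are equal. In the same way (T) shows that their right sides are equal. The two quotients therefore have the same universal property. The resulting isomorphism preserves the point and the actions, as these are given factor by factor.
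\end{proof}

\subsection{From homomorphisms to 2-cells}

A map of cospans $h:S\to T$ gives a 2-cell $h_*=(T,1):S\to T$, where $S$ acts on the right through $h$. The next lemma supplies all the naturality and coherence statements that we need.

\begin{lemma}\label{lem:star}
(i) The assignment $h\mapsto h_*$ preserves identities, composition and $\otimes_B$.
\\
(ii) Let $h:S\to T$ and $h':S'\to T'$ be maps of cospans from $A$ to $B$, and let $P:S\to S'$ and $Q:T\to T'$ be 2-diagrams. Let $\nu:P\to Q$ satisfy $\nu(e_P)=e_Q$ and $\nu(s'ps)=h'(s')\,\nu(p)\,h(s)$. If
\[
\bar\nu:T'\otimes_{S'}P\longrightarrow Q,\qquad t'\otimes p\longmapsto t'\nu(p),
\]
is invertible, then $h'_*\circ P=Q\circ h_*$. This is the case if $h'$ and $\nu$ are invertible.
\end{lemma}

\begin{proof}
(i) Composition is preserved by the unit isomorphism $U\otimes_TT\cong U$. The other two claims hold by definition.

(ii) The source of $\bar\nu$ is $h'_*\circ P$, and its target is $Q\cong Q\otimes_TT=Q\circ h_*$. It is a bimodule map preserving the point. If $h'$ is invertible, then so is $p\mapsto1\otimes p$, whose composite with $\bar\nu$ is $\nu$.
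\end{proof}

Consider the canonical isomorphisms
\[
\alpha:S\otimes_B(T\otimes_CU)\to(S\otimes_BT)\otimes_CU,\qquad l:S\otimes_BB\to S,\qquad r:A\otimes_AS\to S.
\]

\begin{prop}
Commutative algebras, the categories $\Cospu(A,B)$ and the functors $\otimes_B$ form a bicategory $\CALGu(\CZ)$. Its identity 1-morphisms are the cospans $A=A=A$, and its constraints are $\alpha_*$, $l_*$, $r_*$.
\end{prop}

\begin{proof}
The isomorphisms $\alpha,l,r$ are defined for 2-diagrams as well as for cospans, and they preserve points. They also respect \eqref{eq:product}. For $\alpha$ this holds because both sides are multiplied factor by factor. For $l$ and $r$ it reads $(xb)(x'b')=(xx')(bb')$ and $(ax)(a'x')=(aa')(xx')$, which follow from \eqref{eq:central}.

Thus on cospans $\alpha,l,r$ are invertible maps of cospans. Lemma~\ref{lem:star}\,(ii), with $\nu$ the corresponding isomorphism of 2-diagrams, shows that $\alpha_*,l_*,r_*$ are natural. The pentagon and triangle identities hold for $\alpha,l,r$, as one sees on terms $s\otimes t\otimes\cdots$. They pass to $\alpha_*,l_*,r_*$ by Lemma~\ref{lem:star}\,(i).
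\end{proof}

\section{The full center as a lax functor}\label{sec:lax}

In this section $\CC$ is a monoidal category such that $\CZ(\CC)$ satisfies Assumption~\ref{ass}. Objects of $\CZ(\CC)$ are pairs $(X,x)$ with a half-braiding $x_U:X\otimes U\to U\otimes X$, and the braiding is $c_{X,Y}=x_Y$. We suppress the constraints of module categories and module functors, so that $F(U\ast M)=U\ast FM$. We fix a sub-bicategory $\BM$ of $\Mod(\CC)$ in which $[F,F']$ exists for all parallel 1-morphisms $F,F'$.

\subsection{The exchange law}

Let $F,F':\CM\to\CN$ be module functors and $X\in\CZ(\CC)$. A module natural transformation $f:X\ast F\to F'$ is a natural family $f_M:X\ast FM\to F'M$ with
\begin{equation}\label{eq:module}
f_{U\ast M}=(1_U\ast f_M)\circ(x_U\ast1_{FM})\qquad(U\in\CC,\ M\in\CM).
\end{equation}
By definition, $[F,F']$ represents the functor sending $X$ to the set of these families.

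Given also $f':X'\ast F'\to F''$, and module functors $E,G$ composable with $F$, put
\begin{equation}\label{eq:ops}
(f'\cdot f)_M=f'_M\circ(1_{X'}\ast f_M),\qquad(fE)_L=f_{EL},\qquad(Gf)_M=G(f_M).
\end{equation}
The first family satisfies \eqref{eq:module} for $X'\otimes X$, whose half-braiding is $(x'_U\otimes1)\circ(1\otimes x_U)$. For the second, evaluate \eqref{eq:module} at $EL$; for the third, apply $G$ to it.

The operations \eqref{eq:ops} are natural in $X$ and $X'$. So they define morphisms between internal homs, which we write in the same way using variables. The following rules can be read off from \eqref{eq:ops}. The product is associative, with the identity transformations as units. The maps $f\mapsto fE$ and $f\mapsto Gf$ preserve products and units, commute with each other, and are compatible with identity functors and with composition of functors. In particular, $Z(F)$ is an algebra and $[F,F']$ is a $Z(F')$-$Z(F)$-bimodule.

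From now on $F,F',F'':\CL\to\CM$ and $G,G',G'':\CM\to\CN$ lie in $\BM$. Heights increase along the list $Z(\CL)$, $[F,F']$, $Z(\CM)$, $[G,G']$, $Z(\CN)$.

\begin{lemma}\label{lem:exchange}
For $f\in[F,F']$ and $g\in[G,G']$ we have $gF'\cdot Gf=G'f\cdot gF$.
\end{lemma}

\begin{proof}
Put $X=[F,F']$ and $Y=[G,G']$, and let $f,g$ be the universal families. Naturality of $g$ with respect to $f_L:X\ast FL\to F'L$, followed by \eqref{eq:module} for $g$, gives
\[
g_{F'L}\circ(1_Y\ast Gf_L)=G'f_L\circ g_{X\ast FL}=G'f_L\circ(1_X\ast g_{FL})\circ(c_{Y,X}\ast1).\qedhere
\]
\end{proof}

Taking one pair of functors to be identities, we get for $z\in Z(\CM)$
\begin{equation}\label{eq:zcentral}
zF'\cdot f=f\cdot zF,\qquad G'z\cdot g=g\cdot Gz.
\end{equation}
The first equation for $F=F'=\id_\CM$ says that $Z(\CM)$ is commutative. For any $F$, the two equations then say that $Z(F)$ is a cospan from $Z(\CL)$ to $Z(\CM)$, via $w\mapsto Fw$ and $z\mapsto zF$. They also give \eqref{eq:central} for $[F,F']$. A 2-morphism $\phi:F\to F'$ is a point of $[F,F']$, so we obtain a 2-diagram
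\[
\BZ(\phi)=([F,F'],\phi):Z(F)\to Z(F').
\]
This is the precise meaning of \eqref{eq:Z}.

\subsection{The comparison morphisms}

By associativity, the product induces a bimodule map
\[
\comp:[F',F'']\otimes_{Z(F')}[F,F']\longrightarrow[F,F''].
\]
Its horizontal counterpart is given by the following lemma.

\begin{lemma}\label{lem:n}
The formula $n(f\otimes g)=G'f\cdot gF$ defines a morphism $n:[F,F']\otimes_{Z(\CM)}[G,G']\to[GF,G'F']$. Whenever the terms are defined,
\begin{align}
n\big((f'\cdot f)\otimes(g'\cdot g)\big)&=n(f'\otimes g')\cdot n(f\otimes g),\label{eq:mult}\\
n\big(n(f\otimes g)\otimes h\big)&=n\big(f\otimes n(g\otimes h)\big).\label{eq:assoc}
\end{align}
\end{lemma}

\begin{proof}
The formula is balanced, since $G'(f\cdot zF)\cdot gF=G'f\cdot(G'z\cdot g)F$. Equation \eqref{eq:mult} reads
\[
G''f'\cdot(G''f\cdot g'F)\cdot gF=G''f'\cdot(g'F'\cdot G'f)\cdot gF,
\]
which follows from Lemma~\ref{lem:exchange}. For $h\in[H,H']$, both sides of \eqref{eq:assoc} equal $H'G'f\cdot H'gF\cdot hGF$.
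\end{proof}

For $F=F'$ and $G=G'$ we denote $n$ by
\[
m_{F,G}:Z(F)\otimes_{Z(\CM)}Z(G)\longrightarrow Z(GF).
\]
It is a map of cospans, by \eqref{eq:mult} and because $n(f\otimes1)=Gf$ and $n(1\otimes g)=gF$. Write $Y'$ for the source of $m_{F',G'}$. By \eqref{eq:mult} again, there is a morphism
\[
\bar n:Z(G'F')\otimes_{Y'}\big([F,F']\otimes_{Z(\CM)}[G,G']\big)\longrightarrow[GF,G'F'],\qquad t\otimes q\longmapsto t\cdot n(q).
\]
Up to a unit isomorphism, this is the morphism $m_{F,F',G,G'}$ of \cite{dkr}. We can now state and prove the main theorem.

\begin{thm}\label{thm:main}
Let $\CC$ be a monoidal category whose center satisfies Assumption~\ref{ass}, and let $\BM$ be a sub-bicategory of $\Mod(\CC)$. Suppose that
\begin{enumerate}
\item $[F,F']$ exists for all parallel 1-morphisms $F,F'$ of $\BM$;
\item $\comp$ is invertible whenever $\BM$ contains 2-morphisms $F\to F'\to F''$;
\item $\bar n$ is invertible whenever $\BM$ contains 2-morphisms $F\to F'$ and $G\to G'$.
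\end{enumerate}
Then \eqref{eq:Z} is a lax 2-functor $\BZ:\BM\to\CALGu(\CZ(\CC))$, with identity unit 2-cells and multiplication 2-cells $(m_{F,G})_*$. It is a non-lax 2-functor if the latter are invertible.
\end{thm}

\begin{proof}
We have $\BZ(\id_F)=(Z(F),1)$. The bimodule map $\comp$ sends the point $\phi'\otimes\phi$ to $\phi'\cdot\phi$, so condition 2 gives $\BZ(\phi')\circ\BZ(\phi)=\BZ(\phi'\cdot\phi)$. Thus $\BZ$ is a functor on morphism categories. It sends $\id_\CM$ to the identity cospan.

Let $\phi:F\to F'$ and $\psi:G\to G'$ be 2-morphisms. Their horizontal composite is $\psi\phi=n(\phi\otimes\psi)$. By \eqref{eq:mult} and condition 3, Lemma~\ref{lem:star}\,(ii) applies to $\nu=n$ and gives
\[
(m_{F',G'})_*\circ\big(\BZ(\phi)\otimes_{Z(\CM)}\BZ(\psi)\big)=\BZ(\psi\phi)\circ(m_{F,G})_*.
\]
So the multiplication 2-cells are natural.

Since $\BM$ is a strict 2-category, the associativity and unit axioms of a lax functor are the images under $(-)_*$ of
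\[
m_{GF,H}\circ(m_{F,G}\otimes1)\circ\alpha=m_{F,HG}\circ(1\otimes m_{G,H}),\qquad m_{F,\id}=l,\qquad m_{\id,G}=r.
\]
The first is \eqref{eq:assoc}. The other two are $n(f\otimes z)=f\cdot zF$ and $n(z\otimes g)=Gz\cdot g$. The last claim of the theorem is the definition of a non-lax 2-functor.
\end{proof}

\begin{cor}\label{cor:strong}
Suppose that conditions 1 and 2 hold, and that $n$ is invertible whenever $\BM$ contains 2-morphisms $F\to F'$ and $G\to G'$. Then condition 3 holds and $\BZ$ is a non-lax 2-functor.
\end{cor}

\begin{proof}
Every $m_{F,G}$ is invertible, so both claims follow from Lemma~\ref{lem:star}.
\end{proof}

\subsection{Equivalences}

\begin{thm}\label{thm:groupoid}
Suppose that $\BM$ satisfies condition 1, that its 1-morphisms are equivalences, and that its 2-morphisms are invertible. Then $\BZ$ is a non-lax 2-functor. In particular, it takes values in the maximal 2-groupoid of $\CALGu(\CZ(\CC))$.
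\end{thm}

\begin{proof}
Let $\phi:F\to F'$ be a 2-morphism. Then $f'\mapsto f'\cdot\phi$ is an isomorphism of left modules $Z(F')\to[F,F']$. It identifies $\comp$ with the isomorphism $[F',F'']\to[F,F'']$, $f'\mapsto f'\cdot\phi$.

Since $F$ is an equivalence, $g\mapsto gF$ is a bijection on module natural transformations, and hence an isomorphism $[G,G']\to[GF,G'F]$. The case $G=G'=\id_\CM$ shows that $z\mapsto\phi\cdot zF$ is an isomorphism of right modules $Z(\CM)\to[F,F']$. It identifies $n$ with the isomorphism $g\mapsto G'\phi\cdot gF$. Now apply Corollary~\ref{cor:strong}.
\end{proof}

\section{Fusion categories}\label{sec:fusion}

In this section $\CC$ is a fusion category over a field $k$ of any characteristic. Module categories and functors are $k$-linear, and semisimple categories have finite-dimensional morphism spaces and objects of finite length. A semisimple module is \emph{split} if its simple objects have endomorphism ring $k$. This is automatic when $k$ is algebraically closed. Let $\Mod^o(\CC)$ consist of the split indecomposable semisimple $\CC$-modules, the non-zero module functors, and all module natural transformations.

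The tensor product of $\CC$ is exact, so the cokernel in $\CC$ of a morphism of $\CZ(\CC)$ inherits a half-braiding. Hence $\CZ(\CC)$ satisfies Assumption~\ref{ass}. Relative tensor products can be computed in $\CC$, and invertibility can be tested there.

\subsection{Internal homs in $\CC$}

We recall two elementary facts about $\CM\in\Mod^o(\CC)$.

First, \emph{if $M\neq0$, then every $N\in\CM$ is a retract of $U\ast M$ for some $U\in\CC$.} Indeed, on simple objects this relation is reflexive and transitive, and it is symmetric by rigidity. Its classes decompose $\CM$, so there is only one class. The general case follows by taking direct sums. As a consequence, a set $\Irr(\CM)$ of representatives of the simple objects is finite. Also, a non-zero module functor sends non-zero objects to non-zero objects, so $\Mod^o(\CC)$ is closed under composition.

Second, the functor $U\mapsto\Hom(U\ast K,M)$ is represented by an object $\ih{K,M}\in\CC$, because $\CC$ is finite semisimple. As in \eqref{eq:ops}, these objects carry a product, and module functors act on them. We use variables for them as before; no reordering will occur. Let $\eta:U\to\ih{M,U\ast M}$ correspond to $\id_{U\ast M}$. Then
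\begin{equation}\label{eq:free}
U\otimes\ih{K,M}\longrightarrow\ih{K,U\ast M},\qquad u\otimes g\longmapsto\eta(u)\cdot g,
\end{equation}
\emph{is invertible}. Indeed, if $U^\vee\otimes-$ is left adjoint to $U\otimes-$, then both sides represent $W\mapsto\Hom(U^\vee\ast W\ast K,M)$.

\begin{lemma}\label{lem:retract}
Let $G:\CM\to\CN$ be in $\Mod^o(\CC)$, and let $M,N\in\CM$ and $K\in\CN$ with $M\neq0$. Then
\[
\kappa_N:\ih{M,N}\otimes_{\ih{M,M}}\ih{K,GM}\longrightarrow\ih{K,GN},\qquad f\otimes g\longmapsto Gf\cdot g,
\]
is invertible.
\end{lemma}

\begin{proof}
The morphism $\kappa_N$ is natural in $N$, and a retract of an isomorphism is an isomorphism. So we may take $N=U\ast M$. By \eqref{eq:free}, $\ih{M,U\ast M}$ is the free right module $U\otimes\ih{M,M}$. Thus $\kappa_N$ becomes the morphism
\[
U\otimes\ih{K,GM}\longrightarrow\ih{K,U\ast GM},\qquad u\otimes g\longmapsto G\eta(u)\cdot g.
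\]
Since $G$ sends $\id_{U\ast M}$ to $\id_{U\ast GM}$, this is \eqref{eq:free} for the object $GM$.
\end{proof}

\begin{lemma}\label{lem:sum}
For $F,F':\CM\to\CN$ in $\Mod^o(\CC)$, the internal hom $[F,F']$ exists. The components $f\mapsto f_M$ give an isomorphism in $\CC$
\[
[F,F']\cong\bigoplus_{M\in\Irr(\CM)}\ih{FM,F'M}.
\]
\end{lemma}

\begin{proof}
Write $\Nat$ for all natural transformations, ignoring module structures, and let $E$ be the direct sum above. As $\CM$ is split semisimple, a natural transformation is an arbitrary family of components at $\Irr(\CM)$. So $E$ represents $U\mapsto\Nat(U\ast F,F')$, with a universal family $e:E\ast F\to F'$. By rigidity, as for \eqref{eq:free}, the map
\begin{equation}\label{eq:bij}
\Hom(U,V\otimes E)\longrightarrow\Nat(U\ast F,V\ast F'),\qquad u\longmapsto(1_V\ast e)\circ(u\ast1),
\end{equation}
is bijective for all $U,V\in\CC$. Hence there is a unique $\epsilon_V:E\otimes V\to V\otimes E$ with
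\[
e_{V\ast M}=(1_V\ast e_M)\circ(\epsilon_V\ast1)\qquad\text{for all }M.
\]
By uniqueness, $\epsilon$ is natural in $V$, $\epsilon_\one=\id$, and $\epsilon_{V\otimes W}=(1\otimes\epsilon_W)\circ(\epsilon_V\otimes1)$. Applying naturality to an evaluation and a coevaluation shows that $\epsilon_V$ is invertible, with inverse the mate of $\epsilon$ at a dual of $V$. So $(E,\epsilon)\in\CZ(\CC)$.

Let $(X,x)\in\CZ(\CC)$. Every $f\in\Nat(X\ast F,F')$ equals $e\circ(u\ast1)$ for a unique $u:X\to E$ in $\CC$. Under \eqref{eq:bij}, the two sides of \eqref{eq:module} at $V\ast M$ correspond to $\epsilon_V\circ(u\otimes1)$ and $(1\otimes u)\circ x_V$. Thus $f$ is a module transformation iff $u$ is a morphism of $\CZ(\CC)$. This shows $(E,\epsilon)=[F,F']$.
\end{proof}

By \eqref{eq:ops}, products are computed componentwise. In particular, $Z(F)$ is the product in $\CC$ of the algebras $\ih{FM,FM}$. We will use the following property of a finite product of algebras $R=\prod_jR_j$. If $R$ acts on $P$ through $R_i$, and on each $Q_j$ through $R_j$, then
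\begin{equation}\label{eq:blocks}
P\otimes_R\bigoplus_jQ_j\cong P\otimes_{R_i}Q_i.
\end{equation}
This holds because the unit of $R_i$ acts as the identity on $P$ and as zero on $Q_j$ for $j\neq i$.

\subsection{The full center is non-lax}

\begin{prop}\label{prop:iso}
Let $F,F',F'':\CL\to\CM$ and $G,G':\CM\to\CN$ be in $\Mod^o(\CC)$. Then $\comp$ and $n$ are invertible.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sum} and \eqref{eq:blocks}, $\comp$ is the direct sum over $L\in\Irr(\CL)$ of the products
\[
\ih{F'L,F''L}\otimes_{\ih{F'L,F'L}}\ih{FL,F'L}\longrightarrow\ih{FL,F''L}.
\]
Since $F'L\neq0$, these are invertible by Lemma~\ref{lem:retract} for the identity functor.

For $M,N\in\CM$, let $z\in Z(\CM)$ act on $\ih{M,N}$ by $h\mapsto h\cdot z_M$, and consider
\[
n_{M,N}:\ih{M,N}\otimes_{Z(\CM)}[G,G']\longrightarrow\ih{GM,G'N},\qquad h\otimes g\longmapsto G'h\cdot g_M.
\]
It is balanced because $(G'z\cdot g)_M=G'z_M\cdot g_M$. By \eqref{eq:ops},
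\[
(f\cdot zF)_L=f_L\cdot z_{FL},\qquad n(f\otimes g)_L=G'f_L\cdot g_{FL}.
\]
So Lemma~\ref{lem:sum} identifies $n$ with the direct sum of the morphisms $n_{FL,F'L}$ over $L\in\Irr(\CL)$. It suffices to show that every $n_{M,N}$ is invertible.

As $z_M$ and $g_M$ are natural in $M$, so is $n_{M,N}$. By additivity we may therefore take $M\in\Irr(\CM)$. Then $Z(\CM)$ acts on $\ih{M,N}$ through its factor $\ih{M,M}$. By Lemma~\ref{lem:sum} and \eqref{eq:blocks}, $n_{M,N}$ becomes
\[
\ih{M,N}\otimes_{\ih{M,M}}\ih{GM,G'M}\longrightarrow\ih{GM,G'N},\qquad h\otimes g\longmapsto G'h\cdot g.
\]
This is invertible by Lemma~\ref{lem:retract} for the functor $G'$ and $K=GM$.
\end{proof}

Combining Lemma~\ref{lem:sum} and Proposition~\ref{prop:iso} with Corollary~\ref{cor:strong}, we arrive at the following result.

\begin{thm}\label{thm:fusion}
For every fusion category $\CC$, the full center is a non-lax 2-functor
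\[
\BZ:\Mod^o(\CC)\longrightarrow\CALGu(\CZ(\CC)).
\]
\end{thm}

\begin{rema}\label{rem:hyp}
(i) Zero functors cannot be admitted. Let $\CM\neq0$ and let $G$ be an endofunctor with $[\id_\CM,G]=0$, for instance $G=0$. The images of the zero transformations $\id_\CM\to G\to\id_\CM$ compose to the zero bimodule. The image of their composite has the underlying bimodule $Z(\CM)\neq0$. So $\BZ$ does not preserve composition.
\\[.5em]
(ii) Some restriction is needed if $k$ is not algebraically closed. Let $\CC$ and $\CM$ be the categories of finite-dimensional real and complex vector spaces, and let $G$ be complex conjugation. Then $G\neq0$ but $[\id_\CM,G]=0$, so the argument in (i) applies.
\\[.5em]
(iii) Splitness can be replaced by the condition that $\CC$ stays semisimple, and the modules stay semisimple and indecomposable, over an algebraic closure $\bar k$. Here scalars are extended by tensoring the morphism spaces with $\bar k$ and splitting idempotents. Indeed, without splitness the proof of Lemma~\ref{lem:sum} still shows that $[F,F']$ exists and represents $U\mapsto\Nat(U\ast F,F')$. This space is the kernel of a linear map between finite-dimensional spaces, so it commutes with extension of scalars. Extension of scalars is exact on $\CC$, so it also commutes with $\comp$ and $n$. Since it reflects isomorphisms, Proposition~\ref{prop:iso} over $\bar k$ gives the result over $k$.
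\end{rema}

\begin{thebibliography}{EGNO}

\bibitem[Be]{be}
J.~B\'enabou, \emph{Introduction to bicategories}, in: Reports of the Midwest Category Seminar, Springer, 1967, 1--77.

\bibitem[Da]{da}
A.~Davydov, \emph{Centre of an algebra}, Adv.\ Math.\ 225 (2010) 319--348.

\bibitem[DKR]{dkr}
A.~Davydov, L.~Kong and I.~Runkel, \emph{Functoriality of the center of an algebra}, Adv.\ Math.\ 285 (2015) 811--876, arXiv:1307.5956.

\bibitem[EGNO]{egno}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, American Mathematical Society, 2015.

\bibitem[FS]{fs}
J.~Fuchs and C.~Schweigert, \emph{Internal natural transformations and Frobenius algebras in the Drinfeld center}, arXiv:2008.04199.

\bibitem[GG]{gg}
R.~Garner and N.~Gurski, \emph{The low-dimensional structures formed by tricategories}, arXiv:0711.1761.

\bibitem[GO]{go}
R.~Grady and G.~Oren, \emph{Lax functors, cospans, and the center construction}, arXiv:2109.03122.

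\bibitem[JS]{js}
A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv.\ Math.\ 102 (1993) 20--78.

\bibitem[KYZ]{kyz}
L.~Kong, W.~Yuan and H.~Zheng, \emph{Pointed Drinfeld center functor}, arXiv:1912.13168.

\bibitem[KZ]{kz}
L.~Kong and H.~Zheng, \emph{The center functor is fully faithful}, arXiv:1507.00503.

\bibitem[Os]{ostrik}
V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform.\ Groups 8 (2003) 177--206.

\bibitem[Sc]{sch}
C.~Scheimbauer, \emph{Factorization homology as a fully extended topological field theory}, PhD thesis, ETH Z\"urich, 2014.

\bibitem[Sh]{shulman}
M.~Shulman, \emph{Constructing symmetric monoidal bicategories}, arXiv:1004.0993.

\end{thebibliography}

\end{document}
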